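# Deleting more entries turns MNAR data into MCAR data, up to a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** When inputs are missing completely at random (MCAR), zero imputation is known to cost only a ridge penalty in linear prediction. We study inputs missing not at random (MNAR), where the probability of observing an entry depends on its own value and on other, possibly missing, entries. We prove that if the latter dependence is weak, one can delete further entries, looking only at observed values, so that the remaining mask is exactly i.i.d. and independent of the data. The retained proportion does not depend on the dimension, and the data distribution is arbitrary. The reduction has a phase transition. If each missingness indicator depends on $k$ neighbouring variables and entries are missing with probability at most $p$, it holds for $p\le 1/(11(k+2))$. For $p>8/(k+5)$, the observed data can be asymptotically useless. Finally, we show that a tree ensemble fitted on zero-imputed data, with no model of the mechanism, competes with linear and nonlinear complete-data predictors in regression and classification. It pays a ridge-type bias and an estimation error of order $\sqrt{\log(dn)/n}$.

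## 1 Introduction

Values are rarely missing by accident. A test goes unrecorded because its result was expected to be normal, or a question is skipped because of the answer to a related one. In the terminology of Rubin (1976), such data are missing not at random (MNAR). Much of the finite-sample theory instead assumes that they are missing completely at random (MCAR). We ask when MNAR prediction is really harder than MCAR prediction, with missing values in both training and test inputs.

**Prediction with missing values.** Imputation followed by a universally consistent learner is consistent (Josse et al., 2019), even under MNAR (Le Morvan et al., 2021), but these results give no rate. The rates of Ayme et al. (2022) cover all mechanisms and reach $d2^d/n$ in the worst case. Those of Ma et al. (2025) assume that the patterns can be grouped into cells on which the Bayes predictor is smooth.

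High dimension can also help. Ayme et al. (2023) showed that, under MCAR, zero imputation acts on a linear model as a ridge penalty, whose bias vanishes when the covariates are redundant. They left open the cases of MNAR data, nonlinear predictors and classification. Ayme et al. (2024) obtained a vanishing bias in random feature models for some MNAR masks. Those masks are driven by the latent variable, through random parameters independent of the feature weights.

**Weighting and thinning.** Inverse probability weighting (Horvitz and Thompson, 1952) corrects for a known mechanism when its arguments are observed. For nonmonotone patterns, one weights complete cases (Sun and Tchetgen Tchetgen, 2018) or uses a graphical model of the mask (Mohan and Pearl, 2021; Guo and Nabi, 2026). Complete-case weights can have a variance exponential in $d$. Closer to our approach, Genans and Scornet (2026) delete extra entries to reduce the bias of stochastic gradients, for masks that are MCAR or depend on always-observed variables.

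**Contributions.** We make no structural assumption on the law of the data.

- We reduce weakly dependent MNAR mechanisms to exact MCAR by deleting observed entries (Theorem 3.1). This extends the ridge bound to MNAR data and to nonlinear predictors (Theorem 3.6).
- We locate the threshold for such a reduction, up to a universal constant, among mechanisms with a bounded-degree dependence graph (Theorem 3.7).
- We prove that trees fitted on zero-imputed data attain the resulting bias without knowing the mechanism, with a sample size logarithmic in $d$ (Theorem 4.1).

To our knowledge, the reduction and its phase transition are new. The proofs, given in the Appendix, borrow two tools from statistical physics. One is the positivity criterion for cluster expansions (Kotecký and Preiss, 1986; Dobrushin, 1996; Scott and Sokal, 2005). The other is the coupling of Edwards and Sokal (1988).

## 2 Background and motivation

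### 2.1 General setting and notations

**Missing values.** The input $X$ lies in $\mathcal X=\prod_{j=1}^d\mathcal X_j\subseteq\mathbb R^d$ and the output is $Y$. The mask $P\in\{0,1\}^d$ marks the set $S=\{j:P_j=1\}$ of observed coordinates.

**Assumption 1 (Selection model).** Given $(X,Y)$, the variables $P_1,\dots,P_d$ are independent, and $\mathbb P(P_j=1\mid X,Y)=\pi_j(X)>0$.

We call $\pi=(\pi_j)_j$ the mechanism. It is *self-masking* if each $\pi_j$ depends only on $x_j$. It is *Ho-MCAR($\tau$)* (homogeneous MCAR) if $\pi_j\equiv\tau$ for all $j$.

**Naive imputation and risk.** The learner sees $O=(X_{\rm imp},P)$, where $X_{\rm imp}=P\odot X$. For a loss $\ell$, let
$$R(F)=\mathbb E\,\ell(Y,F(X)),\qquad R_{\rm mis}(f)=\mathbb E\,\ell(Y,f(O)).$$
The Bayes risk $R^\star_{\rm mis}$ is the infimum of $R_{\rm mis}$ over possibly randomized predictors.

**Thinning.** A *thinning to rate $\tau$* is a rule that draws a random set $T\subseteq S$, using only $O$, such that for every $x\in\mathcal X$ and $A\subseteq[d]$,
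$$\mathbb P(T=A\mid X=x,Y)=\tau^{|A|}(1-\tau)^{d-|A|}.$$
Keeping only the coordinates in $T$ then produces Ho-MCAR($\tau$) data with the same underlying $(X,Y)$.

### 2.2 A motivating example

**Example 2.1.** Let $X_1=\dots=X_d=Y=Z$, with $Z$ uniform on $[-1,1]$. Consider self-masking with $\pi(z)=1$ for $z>0$ and $\pi(z)=1/2$ otherwise. An affine function of $O$ has conditional mean $a+b\pi(Z)+cZ\pi(Z)$ given $Z$. In every dimension, its quadratic risk is therefore at least
$$\min_c\tfrac1{24}\big[(1-c)^2+(1-c/2)^2\big]=\tfrac1{120}.$$
In contrast, the additive predictor $\frac1d\sum_j X_{{\rm imp},j}/\pi(X_{{\rm imp},j})$ has risk $1/(6d)$.

So redundancy still helps under self-masking, provided the learner is not linear. Thinning is also easy here: keep each observed $j$ with probability $\tau/\pi_j(X_j)$.

Both constructions break down when $\pi_j$ depends on another entry $X_l$, which may be missing. Weighting by $P_l/\pi_l$ brings in the arguments of $\pi_l$, and so on, possibly through all $d$ variables. The next section shows when this recursion can be controlled.

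## 3 Imputation bias under MNAR mechanisms

### 3.1 Reduction to MCAR

We separate self-masking from the dependence on other variables by writing
$$\frac1{\pi_j(x)}=b_j(x_j)\Big(1+\sum_{\emptyset\ne D\subseteq[d]\setminus\{j\}}\varepsilon_{j,D}(x_j,x_D)\Big),\qquad b_j\ge1. \tag{1}$$

**Assumption 2 (Weak cross-dependence).** There are a representation (1), $\rho\in(0,1]$ and $\delta>0$ such that, with $\|\cdot\|$ the supremum norm, for every $j$:

- (a) $\|b_j\|\le1/\rho$, and $\delta\ge100(1-\rho)/\rho$;
- (b) $\sum_{D\neq\emptyset}(1+\delta)^{|D|}\|\varepsilon_{j,D}\|\le\min(1,\delta)/100$;
- (c) $\sum_{l}\sum_{D\ni j}(1+\delta)^{|D|}\|\varepsilon_{l,D}\|\le1/100$.

Condition (b) limits how much one indicator depends on other variables. Condition (c) limits how much one variable affects other indicators. Self-masking may be arbitrarily strong.

**Theorem 3.1.** *Under Assumptions 1 and 2, there is a thinning to rate $\tau=\rho/2$. It depends on the mechanism only, and not on the law of $(X,Y)$.*

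The rule is explicit. An *exploration from $A\subseteq[d]$* is a set $U\supseteq A$ together with sets $D_l\subseteq U\setminus\{l\}$, $l\in U$, such that every element of $U$ can be reached from $A$ along the arrows $l\to i$, $i\in D_l$. With the convention $\varepsilon_{l,\emptyset}=1$, define
$$H_A=\sum_{\text{explorations from }A}\ \prod_{l\in U}P_l\,b_l(X_l)\,\varepsilon_{l,D_l}(X_l,X_{D_l}). \tag{2}$$
Each term vanishes unless all the variables it involves are observed, so $H_A$ is a function of $O$. It is an inverse probability weight in which the recursion of Section 2.2 is followed one term of (1) at a time. We draw $T$ with probabilities
$$K(T\mid O)=\sum_{A\supseteq T}(-1)^{|A\setminus T|}\,\tau^{|A|}H_A. \tag{3}$$
A short computation shows that (3) has the right expectation. The main work is to prove that this alternating sum is nonnegative for every observation.

Applying any MCAR predictor after thinning gives the following comparison, in the sense of Blackwell (1953).

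**Corollary 3.2.** *Under Assumptions 1 and 2, for every law of $(X,Y)$ and every loss, $R^\star_{\rm mis}$ is at most the Bayes risk under Ho-MCAR($\rho/2$).*

**Example 3.3 (Self-masking).** If $\pi_j(x)=\pi_j(x_j)\ge\rho$, Assumption 2 holds with all $\varepsilon_{j,D}=0$ and $\delta=100/\rho$.

**Example 3.4 (Logistic mechanisms).** On $[-1,1]^d$, let
$$\pi_j(x)=\operatorname{expit}\Big(g_j(x_j)+\sum_{l\ne j}W_{jl}x_l\Big),\qquad \operatorname{expit}(g_j)\ge\rho.$$
There is a universal $c>0$ such that Assumption 2 holds, with $\delta=100/\rho$, whenever every row and column of $W$ has $\ell^1$ norm at most $c\rho$. The matrix may be dense, and every variable may be missing.

**Remark 3.5.** Theorem 3.1 can be applied conditionally on additional always-observed variables, so dependence on those need not be weak. Condition (c), on the other hand, cannot be dropped: a single variable that affects all the indicators defeats the reduction at any missing rate (Appendix D).

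### 3.2 Implicit regularization

Consider a complete-data predictor with interactions of order at most $m\ge1$, written $F(x)=\sum_{|A|\le m}F_A(x_A)$ with square-integrable terms. Define
$$\Omega(F)=\sum_{j=1}^d\mathbb E\Big[\Big(\sum_{A\ni j}|F_A(X_A)|\Big)^2\Big],\qquad\lambda_m=\frac{\tau^{-m}-1}{m}.$$
The penalty $\Omega(F)$ is small when no single variable carries much of the prediction.

**Theorem 3.6.** *Suppose that there is a thinning to rate $\tau$, and let*
$$\widetilde F(O)=\sum_AF_A(X_A)\,\tau^{-|A|}\,\mathbb P(A\subseteq T\mid O).$$
*Then*
$$\mathbb E[\widetilde F(O)\mid X,Y]=F(X),\qquad\mathbb E\big(\widetilde F(O)-F(X)\big)^2\le\lambda_m\Omega(F).$$
*For the quadratic loss, it follows that $R^\star_{\rm mis}\le R(F)+\lambda_m\Omega(F)$.*

For $F(x)=\theta^\top x$ and $\mathbb EX_j^2\le L^2$, we obtain
$$R^\star_{\rm mis}\le\inf_\theta\Big\{R(\theta)+L^2\,\frac{1-\tau}{\tau}\,\|\theta\|_2^2\Big\}.$$
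This is the ridge upper bound of Ayme et al. (2023, Theorem 3.2), at observation rate $\tau$. Their bias bounds for low-rank and spiked covariances therefore extend to MNAR data, with $\widetilde F$ in place of a linear predictor.

### 3.3 A phase transition for local mechanisms

Call a mechanism *$(k,p)$-local* if $\pi_j\ge1-p$ for all $j$, and there is a graph on $[d]$ of maximal degree at most $k$ such that $\pi_j$ depends only on $x_j$ and on the neighbours of $j$. The form of this dependence is arbitrary.

**Theorem 3.7.** *Consider mechanisms satisfying Assumption 1.*

*(i) If $p\le\frac1{11(k+2)}$, every $(k,p)$-local mechanism has a thinning to rate $1/2$.*

*(ii) Let $k\ge4$ and $\frac8{k+5}<p<1$. There is $c>0$ with the following property. For infinitely many $d$, there are a law of $X$ on $[-1,1]^d$ and a $(k,p)$-local mechanism such that, for $Y=\frac1d\sum_jX_j$ and the quadratic loss,*
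$$\mathbb EY^2\ge c\qquad\text{and}\qquad R^\star_{\rm mis}\ge\mathbb EY^2-\frac1d.$$

Under Ho-MCAR($\tau$), the same target is predicted with risk at most $(1-\tau)/(\tau d)$. Part (ii) thus rules out any thinning at a rate independent of $d$.

The transition occurs at $p\asymp1/k$. Below it, the mean of the entries can always be predicted with risk $O(1/d)$. Above it, even an oracle that knows the joint distribution may do asymptotically no better than predicting zero.

## 4 Tree ensembles on zero-imputed data

The thinning (3) requires the mechanism, which in general cannot be identified from the data. For prediction this does not matter: it is enough that $\widetilde F$ belongs to a class that can be learned.

### 4.1 Algorithm

A *rule* is a function $\phi(O)=\prod_{j\in U}P_j\mathbf 1\{X_{{\rm imp},j}\in I_j\}$, where the $I_j$ are intervals. It is the indicator of a leaf in a decision tree on $(X_{\rm imp},P)$. Its order is $|\phi|=\max(1,|U|)$.

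Let $\mathcal T_B$ be the set of finite sums $\sum_\phi c_\phi\phi$ with $\sum_\phi|c_\phi|\,|\phi|\le B$. Given $n$ i.i.d. copies $(O_i,Y_i)$ of $(O,Y)$, we take
$$\hat f\in\arg\min_{f\in\mathcal T_B}\frac1n\sum_{i=1}^n\ell(Y_i,f(O_i)).$$
This is an $\ell^1$-constrained rule ensemble, of the kind studied by Friedman and Popescu (2008). It uses neither the mechanism nor its dependence graph.

### 4.2 Generalization bound

For a function $g$ of $x_A$, the variation norm $V(g)$ is the smallest $v$ such that $g$ is a uniform limit of finite sums $\sum_ic_i\prod_{j\in A}\mathbf 1\{x_j\in I_{ij}\}$ with $\sum_i|c_i|\le v$. It satisfies $\|g\|_\infty\le V(g)$ and $V(gh)\le V(g)V(h)$. A nonnegative monotone function of one variable has $V(g)=\sup g$, and $V(x_j)\le2$ on $[-1,1]$.

**Assumption 2′.** Assumption 2 holds with $V$ in place of the supremum norm.

This covers Examples 3.3 and 3.4 when the functions $\pi_j$, respectively $g_j$, are monotone. It also covers local mechanisms of degree $k$ whose odds satisfy $V(1/\pi_j-1)\le1/(300k)$.

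**Theorem 4.1.** *Suppose that Assumptions 1 and 2′ hold, and let $\tau=\rho/2$. Suppose that $\ell(y,\cdot)$ is $G$-Lipschitz on $[-B,B]$ and that $\mathbb E|\ell(Y,0)|<\infty$. For every $m\geq1$ and every $F=\sum_{|A|\le m}F_A$ with $2m(1+\delta)^m\sum_AV(F_A)\le B$,*
$$\mathbb E\,R_{\rm mis}(\hat f)-R(F)\le G\sqrt{\lambda_m\Omega(F)}+3GB\sqrt{\frac{\log\big(11d(n+1)^2\big)}{n}}.$$
*If $\ell(y,\cdot)$ has a $G'$-Lipschitz derivative, the first term can be replaced by $G'\lambda_m\Omega(F)/2$.*

The benchmark $R(F)$ is a risk on complete data, while $\hat f$ is trained and tested on MNAR data. Under self-masking, the proof uses only rules of order at most $m$. For fixed $m$ and a convex loss, the estimator restricted to these rules is then a convex program of polynomial size.

### 4.3 Examples

In this subsection, $\mathcal X=[-1,1]^d$ and Assumptions 1 and 2′ hold.

**Corollary 4.2 (Low-rank regression).** *Let $|Y|\le M$. Suppose that $\Sigma=\mathbb EXX^\top$ has rank $r$, equal nonzero eigenvalues, and trace at least $\nu d$ with $\nu>0$. Let $\theta^\star$ be the best linear predictor on complete data. For the quadratic loss and $B=4(1+\delta)M\sqrt{r/\nu}$,*
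$$\mathbb E\,R_{\rm mis}(\hat f)-R(\theta^\star)\lesssim\frac{M^2r}{\nu}\Big(\frac1{\rho d}+(1+\delta)^2\sqrt{\frac{\log(2dn)}n}\Big).$$

For fixed $\rho$ and $\delta$, this matches, up to the logarithm, the rate $r/d+r/\sqrt n$ obtained under MCAR by Ayme et al. (2023, Corollary 4.4).

**Example 4.3 (Classification and nonlinear targets).** For the logistic loss and any $\theta$ with $4(1+\delta)\|\theta\|_1\le B$, the bias term in Theorem 4.1 is at most $\|\theta\|_2^2/(4\rho)$.

Next, let $F(x)=\prod_{i=1}^m\theta_i^\top x$ with $\|\theta_i\|_2\le C/\sqrt d$, as for a product of latent factors in a low-rank model. Then $\sum_AV(F_A)\le(2C)^m$ and $\Omega(F)\le m^2C^{2m}/d$. The excess risk vanishes when $d\to\infty$ and $(\log d)/n\to0$.

### 4.4 Other learning algorithms

At the price of a larger sample, any MCAR guarantee transfers to an unknown mechanism.

**Proposition 4.4.** *Let the loss take values in $[0,1]$, and let $\mathcal R_n$ be the expected risk of some algorithm trained on $n$ observations and tested under Ho-MCAR($\tau$). Let $\Pi$ be a finite family of mechanisms, each having a thinning to rate $\tau$. Suppose that Assumption 1 holds and that $\max_j\|\pi_j-\pi_j'\|_\infty\le\zeta$ for some unknown $\pi'\in\Pi$. Then a randomized predictor built from $2n$ MNAR observations has expected risk at most*
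$$\mathcal R_n+(n+1)d\zeta+\sqrt{\frac{\log|\Pi|}{2n}}.$$

In Example 3.4 with affine $g_j$ having bounded coefficients, one can take $\zeta=1/(dn^2)$ and $\log|\Pi|=O(d^2\log(2dn))$.

## 5 Discussion and conclusion

Dependence of the mask on missing values is not in itself an obstacle to prediction. As long as it propagates weakly between variables, MNAR data contain an exact MCAR data set, and naive imputation followed by trees benefits from redundancy as it does under MCAR. Beyond a threshold of order $1/k$, this can fail for every method.

Several questions remain open. The two constants in Theorem 3.7 do not match, and those in Assumption 2 are conservative. We do not claim that (3) can be sampled efficiently, or that $\hat f$ can be computed in polynomial time beyond self-masking. Finally, Assumption 1 excludes masks that remain dependent given $X$, as well as masks that depend directly on $Y$.

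## A Notations

We write $[d]=\{1,\dots,d\}$, $\odot$ for the entrywise product, and $\lesssim$ for inequality up to a universal constant. In a graph, $\mathcal N(v)$ consists of $v$ and its neighbours, and $\mathcal N(C)=\bigcup_{v\in C}\mathcal N(v)$. We set $\eta=\min(1,\delta)$.

## B Proof of the main results

### B.1 Preliminary lemmas

**Lemma B.1.** *Under Assumption 1 and (1), $\mathbb E[H_A\mid X,Y]=1$ for all $A$. If $K\ge0$, then $K$ is a thinning to rate $\tau$, and $\mathbb P(A\subseteq T\mid O)=\tau^{|A|}H_A$.*

*Proof.* Let $w_{l,D}=\pi_lb_l\varepsilon_{l,D}$, evaluated at $X$. By (1), $\sum_Dw_{l,D}=1$, where the sum includes $D=\emptyset$. By conditional independence,
$$\mathbb E[H_A\mid X,Y]=\sum_{\text{explorations from }A}\ \prod_{l\in U}w_{l,D_l}.$$

Now expand $1=\prod_{l\in[d]}\sum_Dw_{l,D}$ as a sum over families $(D_l)_{l\in[d]}$. Restricting a family to the set $U$ reachable from $A$ gives an exploration. The families that give a fixed exploration are obtained by choosing $D_l$ freely for $l\notin U$, and these choices contribute a factor $1$. This proves the first claim.

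Möbius inversion of (3) gives $\sum_{T\supseteq A}K(T\mid O)=\tau^{|A|}H_A$. Since $H_\emptyset=1$, the total mass of $K$ is one. Since $H_A=0$ unless $A\subseteq S$, it is supported on subsets of $S$. Finally,
$$\mathbb E[K(T\mid O)\mid X,Y]=\sum_{A\supseteq T}(-1)^{|A\setminus T|}\tau^{|A|}=\tau^{|T|}(1-\tau)^{d-|T|}.\qquad\square$$

A *node* is a pair $(l,D)$ with $D\subseteq[d]\setminus\{l\}$. We call $l$ its *site*. The node is *proper* if $D\neq\emptyset$, and is a *mark* otherwise. Distinct nodes $(l,D)$ and $(l',D')$ are *adjacent* if $l=l'$, $l\in D'$ or $l'\in D$.

**Lemma B.2.** *Suppose that (1) holds with $1\le b_j\le1+\omega\le\Gamma$, and let $0<\tau\le\frac1{2(1+\omega)}$. Set*
$$a_{(l,D)}=2\,\Gamma^{|D|}\|\varepsilon_{l,D}\|_\infty\quad(D\ne\emptyset),\qquad a_{(l,\emptyset)}=2\omega/\Gamma.$$
*If there are numbers $r_v\in[0,1)$ such that*
$$a_v\le r_v\prod_{u\in\mathcal N(v)}(1-r_u)^2\quad\text{for every node }v, \tag{4}$$
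*then $K\ge0$.*

*Proof.* Fix $O$ and $T\subseteq S$. Only nodes with $\{l\}\cup D\subseteq S$ contribute, and (4) remains true when restricted to them.

*Step 1: exchanging the sums.* An exploration from $A$ is determined by its set $\mathcal E$ of proper nodes $(l,D_l)$. Let $\Lambda$ be the set of their sites, and let $J$ be the union of their sets $D_l$.

The arrows define a directed graph on $\Lambda$. Call a strongly connected component $Q$ of this graph a *source* if no arrow enters it from $\Lambda\setminus Q$. A set $\mathcal E$ of proper nodes with distinct sites comes from an exploration from $A$ if and only if $A$ meets every source. In that case $U=A\cup J\cup\Lambda$. Hence
$$K(T\mid O)=\sum_{\mathcal E}\ \prod_{(l,D)\in\mathcal E}\varepsilon_{l,D}\sum_{\substack{T\subseteq A\subseteq S\\A\text{ meets every source}}}\tau^{|T|}(-\tau)^{|A\setminus T|}\prod_{l\in A\cup J\cup\Lambda}b_l .$$

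*Step 2: summing over $A$.* The inner sum factorizes over the sites outside $\Lambda$ and the components of $\Lambda$. Put
$$\beta_i=\begin{cases}\tau b_i,&i\in T,\\1-\tau b_i,&i\notin T,\end{cases}\qquad\gamma_i=\mathbf 1\{i\notin T\}\,\frac{b_i-1}{1-\tau b_i}.$$
Since $\tau b_i\le1/2$, we have $\beta_i>0$ and $0\le\gamma_i\le2\omega$.

A site $i\in S\setminus\Lambda$ contributes $\tau b_i$ if $i\in T$. If $i\notin T$, it contributes $1-\tau b_i$ when $i\notin J$, and $(1-\tau)b_i$ when $i\in J$. In all cases this equals $\beta_i(1+\gamma_i\mathbf 1\{i\in J\})$.

A component $Q$ contributes $\chi(Q)\prod_{l\in Q}\beta_l$, where
$$\chi(Q)=\Big(\tau^{|Q\cap T|}(1-\tau)^{|Q\setminus T|}-\mathbf 1\{Q\text{ is a source},\ Q\cap T=\emptyset\}\Big)\prod_{l\in Q}\frac{b_l}{\beta_l}.$$

Expand the product of the factors $1+\gamma_i\mathbf 1\{i\in J\}$, and record each chosen $\gamma_i$ by the mark $(i,\emptyset)$. This gives
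$$K(T\mid O)=\Big(\prod_{i\in S}\beta_i\Big)\sum_{\mathcal F}\psi(\mathcal F),$$
where $\mathcal F$ ranges over sets of nodes and $\psi$ is defined as follows. Let $\mathcal E$ be the proper nodes of $\mathcal F$, and let $\mathcal M$ be the sites of its marks. If all nodes of $\mathcal F$ have distinct sites and $\mathcal M\subseteq J$, then
$$\psi(\mathcal F)=\prod_{(l,D)\in\mathcal E}\varepsilon_{l,D}\ \prod_Q\chi(Q)\ \prod_{i\in\mathcal M}\gamma_i.$$
Otherwise $\psi(\mathcal F)=0$.

Shared sites and arrows occur only between adjacent nodes. Therefore $\psi$ is multiplicative over the connected components of $\mathcal F$.

*Step 3: bounding $\psi$.* The bracket in $\chi(Q)$ has absolute value at most $\tau^{|Q\cap T|}$, so $|\chi(Q)|\le\prod_{l\in Q\setminus T}2b_l$.

Either $Q\subseteq J$, or $Q=\{l\}$ with $l\notin J$. In the second case $Q$ is a source, and $|\chi(Q)|$ equals $1$ or $\tau b_l/(1-\tau b_l)\le1$. Thus $\prod_Q|\chi(Q)|\le(2\Gamma)^{|\Lambda\cap J|}$.

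When $\psi(\mathcal F)\ne0$, the sets $\Lambda\cap J$ and $\mathcal M$ are disjoint subsets of $J$, so
$$|\Lambda\cap J|+|\mathcal M|\le\sum_{(l,D)\in\mathcal E}|D|.$$
It follows that $|\psi(\mathcal F)|\le\prod_{v\in\mathcal F}a_v$. Lemma E.1 now gives $\sum_{\mathcal F}\psi(\mathcal F)>0$. $\square$

### B.2 Proof of Theorem 3.1

We apply Lemma B.2 with $\omega=(1-\rho)/\rho\le\delta/100$, $\Gamma=1+\delta/2$ and $\tau=\rho/2$. Take
$$r_{(l,D)}=4(1+\delta)^{|D|}\|\varepsilon_{l,D}\|_\infty\quad(D\ne\emptyset),\qquad r_{(l,\emptyset)}=4\omega/\Gamma\le0.08\,\eta.$$
By (b), the $r_u$ with a given site sum to at most $0.12\,\eta$. By (c), the $r_u$ whose set $D$ contains a given index sum to at most $0.04$.

Using $\prod(1-r_u)\ge1-\sum r_u$ within each of these groups, we obtain, for $v=(l,D)$,
$$\prod_{u\in\mathcal N(v)}(1-r_u)^2\ge(1-0.12\eta)^{2|D|+2}(0.96)^2\ge\frac12\Big(1-\frac\eta4\Big)^{|D|}\ge\frac12\Big(\frac{\Gamma}{1+\delta}\Big)^{|D|}.$$
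The last step uses $\delta/(1+\delta)\ge\eta/2$. This proves (4), and Lemma B.1 concludes the proof. $\square$

### B.3 Proof of Theorem 3.6

Let $F^T=\sum_AF_A(X_A)\tau^{-|A|}\mathbf 1\{A\subseteq T\}$. Then $\widetilde F(O)=\mathbb E[F^T\mid X,Y,P]$ and $\mathbb E[F^T\mid X,Y]=F(X)$. This proves the first claim. By Jensen's inequality,
$$\operatorname{Var}(\widetilde F\mid X,Y)\le\operatorname{Var}(F^T\mid X,Y)=\sum_{A,A'}F_AF_{A'}\big(\tau^{-|A\cap A'|}-1\big).$$
By convexity, $\tau^{-s}-1\le\lambda_ms$ for $0\le s\le m$. Moreover,
$$\sum_{A,A'}|F_A||F_{A'}||A\cap A'|=\sum_j\Big(\sum_{A\ni j}|F_A|\Big)^2.$$
Taking expectations proves the second claim. For the quadratic loss, conditional unbiasedness gives $R_{\rm mis}(\widetilde F)=R(F)+\mathbb E(\widetilde F-F)^2$. $\square$

### B.4 Proof of Theorem 3.7

**Part (i).** An isolated vertex is self-masked and can be thinned separately, so assume there is none. In (1), take $b_j=1$ and a single term $\varepsilon_{j,D}=1/\pi_j-1\le p/(1-p)$, where $D$ is the set of neighbours of $j$.

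Apply Lemma B.2 with $\omega=0$, $\Gamma=1$ and $\tau=1/2$. Set $r_v=1/(2k+3)$ on these $d$ nodes, and $r_v=0$ on all others. Each of the $d$ nodes is adjacent to at most $k$ of the others, and $(1-\frac1{2k+3})^{2k+2}\ge1/e$. So (4) holds if
$$\frac{2p}{1-p}\le\frac1{e(2k+3)},$$
which follows from $p\le1/(11(k+2))$.

**Part (ii).** Let $\Delta=\lfloor k/2\rfloor+1\ge3$. We use the following result of Alon et al. (2004, Theorem 3.2). On a sequence of $\Delta$-regular expanders with girth tending to infinity, bond percolation with parameter $q>1/(\Delta-1)$ has a component containing a fixed positive fraction of the vertices, with probability tending to one.

Such sequences exist. Indeed, random $\Delta$-regular graphs are expanders with probability tending to one, and they exceed any fixed girth with probability bounded away from zero (Bollobás, 1980, 1988).

*Construction.* Take a graph from such a sequence, with $N$ vertices and $d=N\Delta/2$ edges. The covariates are indexed by the edges. Each edge $e=uv$, with a fixed orientation, carries three signs $t_e,s_{e,u},s_{e,v}\in\{\pm1\}$. They are encoded bijectively by
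$$X_e=(4t_e+2s_{e,u}+s_{e,v})/7.$$
Define the spin of a vertex by $\sigma_v=\prod_{e\ni v}s_{e,v}$. With $\kappa=p/(1-p)$, give $(X,P)$ the law proportional to
$$\prod_{e=uv}\Big[P_e+(1-P_e)\,\kappa\,\mathbf 1\{\sigma_u=\sigma_v=t_e\}\Big].$$
This is a variant of the Edwards–Sokal coupling.

Given $X$, the $P_e$ are independent, with $\pi_e=1-p\,\mathbf 1\{\sigma_u=\sigma_v=t_e\}$. This depends only on $e$ and on the $2\Delta-2\le k$ edges that touch it. The mechanism is therefore $(k,p)$-local.

Call an edge *open* if it is missing. A *cluster* is a connected component of the open subgraph, isolated vertices included. Given $P$, the signs have the following law:

- The spins are constant on clusters, and are i.i.d. uniform across clusters.
- On an open edge, $t_e$ is the spin of its cluster. On the other edges, the $t_e$ are i.i.d. uniform.
- Independently at each vertex $v$, the signs $(s_{e,v})_{e\ni v}$ are uniform subject to having product $\sigma_v$.

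*The observed data are uninformative.* Any proper subset of the signs at $v$ is uniform and independent of $\sigma_v$. At an isolated vertex, all the signs are uniform, since $\sigma_v$ is. Hence, given $P$, the observed signs are i.i.d. uniform, and they are independent of the spins of the clusters that contain an edge.

A hidden $t_e$ equals one of these spins. A hidden $s_{e,v}$ is either one of these spins times observed signs, or is uniform given the spins and the observed signs. In every case its conditional mean given $O$ is zero.

Thus $\mathbb E[Y\mid O]=d^{-1}\sum_{e\in S}X_e$. Given $P$, the terms of this sum are independent, centred and bounded by one. So $\mathbb E(\mathbb E[Y\mid O]^2)\le1/d$, which gives $R^\star_{\rm mis}\ge\mathbb EY^2-1/d$.

*The target does not vanish.* Let $e(C)\ge|C|-1$ be the number of open edges in a cluster $C$, and let $\sigma_C$ be its spin. Then $\mathbb E[Y\mid P,\sigma]=\frac4{7d}\sum_C\sigma_C\,e(C)$, so
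$$\mathbb EY^2\ge\frac{16}{49d^2}\,\mathbb E\Big[\max_C(|C|-1)^2\Big]. \tag{5}$$

Summing over the signs shows that the law of $P$ is proportional to $(\kappa/2)^{\#\text{open edges}}\,2^{\#\text{clusters}}$. Opening an edge removes at most one cluster. Each edge is therefore open with conditional odds at least $\kappa/4$, whatever the state of the others.

Revealing the edges one at a time shows that the open set dominates percolation with parameter $q=\kappa/(4+\kappa)$. The condition $q>1/(\Delta-1)$ is equivalent to $p>4/(\Delta+2)$, and $4/(\Delta+2)\le8/(k+5)$. The largest cluster thus has size of order $N$ with probability tending to one, and (5) stays bounded away from zero. $\square$

## C Learning from imputed data

### C.1 Proof of Theorem 4.1

**Approximation.** By Lemma B.1, the predictor of Theorem 3.6 is $\widetilde F=\sum_AF_AH_A$. We show that it is a uniform limit of elements of $\mathcal T_B$.

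Give an exploration the weight $\mathsf w=\prod_{l\in U}\rho^{-1}V(\varepsilon_{l,D_l})$, with $V(\varepsilon_{l,\emptyset})=1$, and let $z=1+\eta/2$. We claim that
$$\sum_{\text{explorations from }A}\mathsf w\,z^{|U|}\le(1+\delta)^{|A|}. \tag{6}$$

We prove the same bound more generally, for explorations with a set $C$ of finished sites disjoint from $A$. Arrows may point into $C$, but its sites are not included in $U$ and emit no arrows. The proof is by downward induction on $|C|$, and the case $A=\emptyset$ is trivial.

Pick $l\in A$ and choose $D_l=D$. What remains is an exploration from $(A\cup D)\setminus(C\cup\{l\})$ with finished set $C\cup\{l\}$. By the induction hypothesis and conditions (a) and (b), the sum is at most
$$\frac z\rho\sum_DV(\varepsilon_{l,D})(1+\delta)^{|A|-1+|D|}\le\Big(1+\frac\eta2\Big)\Big(1+\frac\delta{100}\Big)\Big(1+\frac\eta{100}\Big)(1+\delta)^{|A|-1}\le(1+\delta)^{|A|}.$$
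This proves (6).

The exploration without arrows shows that $\sum\mathsf w\ge1$. Also $z^{|U|}-1\ge|U|\eta/2$. For $1\le|A|\le m$, (6) therefore yields
$$\sum\mathsf w\,|U|\le\frac2\eta\big((1+\delta)^m-1\big)\le\frac{2m\delta}\eta(1+\delta)^{m-1}\le2m(1+\delta)^m.$$

Each term of $F_AH_A$ is $\prod_{l\in U}P_l$ times a function of $x_U$ whose variation norm is at most $V(F_A)\,\mathsf w$. It is thus a uniform limit of combinations of rules of order $|U|$ whose absolute coefficients sum to at most $V(F_A)\,\mathsf w$. The constant $F_\emptyset$ is a multiple of a rule of order one. Summing over $A$ shows that $\widetilde F$ lies in the uniform closure of $\mathcal T_B$. Under self-masking, only $U=A$ contributes.

Both $F$ and $\widetilde F$ are bounded by $B$. Theorem 3.6 and the Cauchy–Schwarz inequality give
$$R_{\rm mis}(\widetilde F)-R(F)\le G\sqrt{\lambda_m\Omega(F)}.$$
For a smooth loss, expand $\ell(Y,\cdot)$ around $F(X)$. The linear term has mean zero by conditional unbiasedness, and the remainder has mean at most $G'\lambda_m\Omega(F)/2$.

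**Estimation.** Let $\xi_1,\dots,\xi_n$ be independent uniform signs, and let $Z=\max_\phi|\phi|^{-1}\big|\sum_i\xi_i\phi(O_i)\big|$. Symmetrization and contraction (Ledoux and Talagrand, 1991) give
$$\mathbb E\,R_{\rm mis}(\hat f)-\inf_{f\in\mathcal T_B}R_{\rm mis}(f)\le\frac{2GB}{n}\,\mathbb EZ.$$

On a fixed sample, the rules of order $s$ produce at most $M_0^s$ distinct vectors of values, where $M_0=d(n+1)^2$. Hoeffding's inequality and a union bound yield
$$\mathbb P(Z>t\sqrt n)\le\min\Big(1,\ \sum_{s\ge1}2M_0^se^{-s^2t^2/2}\Big)\le\min\big(1,\ 4M_0e^{-t^2/2}\big).$$
Integrating gives $\mathbb EZ^2\le2n\log(4eM_0)$. The estimation error is therefore at most $3GB\sqrt{\log(11M_0)/n}$. $\square$

### C.2 Proof of Corollary 4.2

Choose $\theta^\star$ in the range of $\Sigma$. Since $\theta^{\star\top}\Sigma\theta^\star\le\mathbb EY^2\le M^2$, we have $\|\theta^\star\|_2^2\le rM^2/(\nu d)$, and hence $\|\theta^\star\|_1\le M\sqrt{r/\nu}$.

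For $F(x)=\theta^{\star\top}x$, we have $\sum_AV(F_A)\le2\|\theta^\star\|_1$ and $\Omega(F)\le\|\theta^\star\|_2^2$. Apply Theorem 4.1 with $m=1$, $\lambda_1\le2/\rho$, $G'=2$ and $G=2(M+B)\le3B$. $\square$

### C.3 Proof of Proposition 4.4

For each mechanism in $\Pi$, apply its thinning to the first $n$ observations and run the algorithm. Compose the resulting predictor with the same thinning.

Masks drawn from $\pi$ and from $\pi'$ can be coupled so that they differ with probability at most $d\zeta$ per observation. Apply this coupling to the $n$ training points and the test point. The candidate associated with $\pi'$ then has expected risk at most $\mathcal R_n+(n+1)d\zeta$.

Select the candidate with the smallest empirical risk on the other $n$ observations, using fresh randomization for each. By Hoeffding's maximal inequality, this adds at most $\sqrt{\log|\Pi|/(2n)}$ to the expected risk. $\square$

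## D Details on examples

**Logistic mechanisms (Example 3.4).** Let $u_{jl}=e^{-W_{jl}x_l}-1$. Expanding $1/\pi_j=1+e^{-g_j}\prod_l(1+u_{jl})$ gives (1) with
$$b_j=1+e^{-g_j},\qquad\varepsilon_{j,D}=(1-1/b_j)\prod_{l\in D}u_{jl}.$$
The function $u_{jl}$ is monotone and vanishes at $0$. Hence $V(u_{jl})\le2\sinh|W_{jl}|\le3|W_{jl}|$ when $|W_{jl}|\le1$.

With $\delta=100/\rho$ and $y=303c$, the sums in (b) and (c) are at most $e^y-1$ and $ye^y$. Both are below $1/100$ for small $c$. If $g_j$ is monotone, then $V(b_j)\le1/\rho$ and $V(1-1/b_j)\le1$, so Assumption 2′ holds too.

**Local mechanisms and Assumption 2′.** Use the representation from the proof of Theorem 3.7(i), with $b_j=1/\pi_j$ at isolated vertices. Take $\delta=1/k$ and $1/\rho=1+1/(300k)$. Conditions (a)–(c) follow from $(1+\delta)^k\le e<3$.

**A single influential variable (Remark 3.5).** Let $X_1$ be a uniform sign, missing independently with probability $p\in(0,1)$. Given $X_1$, let $X_2,\dots,X_d$ be i.i.d. signs, each equal to $X_1$ with probability $1/(2-p)$. For $j\ge2$, set $\pi_j=1-p\,\mathbf 1\{x_j=x_1\}$. Conditions (a) and (b) hold for small $p$.

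Given $X_1$, each $X_j$ with $j\ge2$ is observed as $+1$ or as $-1$ with the same probability $(1-p)/(2-p)$. These observations are thus independent of $X_1$, while all their missing values equal $X_1$. For $Y=\frac1{d-1}\sum_{j\ge2}X_j$, the event $P_1=0$ gives $R^\star_{\rm mis}\ge p^3/(2-p)^2$ in every dimension.

**Classification and products (Example 4.3).** The logistic loss has $G=1$ and $G'=1/4$, which gives the first claim.

For the product, expand $F$ into monomials and group them by support. Then $\sum_AV(F_A)\le2^m\prod_i\|\theta_i\|_1$, and
$$\sum_{A\ni j}|F_A|\le\sum_i|\theta_{ij}|\prod_{i'\ne i}\|\theta_{i'}\|_1.$$
The stated bounds follow from $\|\theta_i\|_1\le C$ and the triangle inequality in $\ell^2$.

## E Technical lemma

The following is a variant of the Kotecký–Preiss and Dobrushin criteria, in the local-lemma form emphasized by Scott and Sokal (2005). We include a proof.

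**Lemma E.1.** *Let $\psi$ be a real function on the vertex subsets of a finite graph, with $\psi(\emptyset)=1$. Suppose that $\psi$ is multiplicative over connected components and that $|\psi(\mathcal F)|\le\prod_{v\in\mathcal F}a_v$. If (4) holds for some $r_v\in[0,1)$, then $\sum_{\mathcal F}\psi(\mathcal F)>0$.*

*Proof.* Let $\Xi(\mathcal W)=\sum_{\mathcal F\subseteq\mathcal W}\psi(\mathcal F)$, so that $\Xi(\emptyset)=1$. We show by induction on $|\mathcal W|$ that
$$\Xi(\mathcal W)\ge(1-r_v)\,\Xi(\mathcal W\setminus\{v\})>0\quad\text{for all }v\in\mathcal W.$$

Splitting according to the component $C$ of $v$ in $\mathcal F$ gives
$$\Xi(\mathcal W)=\Xi(\mathcal W\setminus\{v\})+\sum_{\substack{v\in C\subseteq\mathcal W\\C\text{ connected}}}\psi(C)\,\Xi(\mathcal W\setminus\mathcal N(C)).$$
Removing vertices from $\mathcal W\setminus\{v\}$ one at a time, the induction hypothesis yields
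$$0<\Xi(\mathcal W\setminus\mathcal N(C))\le\Xi(\mathcal W\setminus\{v\})\prod_{u\in\mathcal N(C)}(1-r_u)^{-1}.$$

By (4), $|\psi(C)|\le\prod_{u\in C}r_u\prod_{u\in\mathcal N(C)}(1-r_u)^2$. The sum over $C$ is therefore at most, in absolute value,
$$\Xi(\mathcal W\setminus\{v\})\sum_{C}\ \prod_{u\in C}r_u\prod_{u\in\mathcal N(C)\setminus C}(1-r_u).$$
Retain each vertex $u$ independently with probability $r_u$. The summand is the probability that $C$ is the retained component containing $v$. These events are disjoint, and each requires $v$ to be retained. Their probabilities thus sum to at most $r_v$, which completes the induction. $\square$
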